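\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\CC{\mathbb{C}}
\newcommand\one{\mathbf{1}}
\newcommand\cA{\mathcal{A}}
\newcommand\cB{\mathcal{B}}
\newcommand\cD{\mathcal{D}}
\newcommand\cF{\mathcal{F}}
\newcommand\cK{\mathcal{K}}
\newcommand\cL{\mathcal{L}}
\newcommand\cV{\mathcal{V}}
\newcommand\supp{\operatorname{supp}}
\newcommand\Var{\operatorname{Var}}
\newcommand\re{\operatorname{Re}}

\begin{document}

\title[Spacings under the Alternative Hypothesis]{Higher Correlations Do Not Determine the Spacings under the Alternative Hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

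\begin{abstract}
Lagarias and Rodgers constructed a point process, and from it a sequence, which has half-integer spacings and reproduces the known band-limited correlations of the zeros of the Riemann zeta function. They asked whether their process is the only one of its kind. We show that it is not, and we determine exactly which local statistics are forced. The frequencies of patterns of one or two points are forced. The frequencies of any finitely many patterns of three or more points can be prescribed independently, anywhere in a neighborhood of the Lagarias--Rodgers values, while the known correlations of every order are kept exactly. In particular the distribution of gaps is not determined, which answers a question of Farmer, Gonek and Lee.

More generally, suppose the correlations of all orders agree with those of the Lagarias--Rodgers process for Fourier support in $\sum|\xi_i|<W$. We prove that this determines the $n$-point correlation function if and only if $W\ge n$ for even $n$, and $W\ge n-1/n$ for odd $n$.
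\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the following question. If the zeros of the Riemann zeta function obeyed the \emph{Alternative Hypothesis}, would the known results on their correlations tell us how they are spaced? Lagarias and Rodgers \cite{LR} showed that the Alternative Hypothesis is consistent with those results by exhibiting one model in $\frac12\ZZ$. We show that the answer is ``\emph{no}'', in a strong sense: the correlations of order three and higher, taken all together, fix no local statistic that pair correlation has not already fixed. The precise statement is Theorem \ref{thm:main}.

That theorem is about deterministic sequences, but we obtain the sequences by sampling from ergodic point processes. These are built by deforming the process of \cite{LR} along flows which leave every band-limited statistic unchanged. The same construction gives the exact bandwidth at which each correlation function becomes determined (Theorem \ref{thm:general}).

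\section{Zeta Zeros and Half-Integer Models}

We begin by recalling what is known, and fixing the language in which our results are stated.

\subsection{Band-limited correlations}
Write $e(x)=e^{2\pi i x}$, $\hat\eta(\xi)=\int\eta(x)e(-x\cdot\xi)\,dx$, and $S(x)=\sin(\pi x)/(\pi x)$. For $W>0$ let $\cK_n(W)$ be the set of Schwartz functions $\eta$ on $\RR^n$ with
$$
\supp\hat\eta\subset\{\xi:\ \xi_1+\dots+\xi_n\ne0\ \text{ or }\ |\xi_1|+\dots+|\xi_n|<W\}.
$$
Let $\gamma_j$ be the ordinates of the nontrivial zeros. On the Riemann Hypothesis the normalized zeros $c_j=\frac1{2\pi}\gamma_j\log|\gamma_j|$ satisfy
\begin{equation}\label{eq:RS}
\lim_{T\to\infty}\frac1T\int_T^{2T}\sum_{\substack{j_1,\dots,j_n\\ \text{distinct}}}\eta(c_{j_1}-t,\dots,c_{j_n}-t)\,dt=\int_{\RR^n}\eta(x)\det\big[S(x_i-x_j)\big]\,dx
\end{equation}
for all $n\ge1$ and $\eta\in\cK_n(2)$. This is the work of Montgomery \cite{Mo}, Hejhal \cite{He}, and Rudnick and Sarnak \cite{RS}, in the form given in \cite[Theorem 2.4]{LR}.

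\subsection{The Alternative Hypothesis}
The Alternative Hypothesis asserts that the gaps between normalized zeros approach the set $\{\frac12,1,\frac32,\dots\}$. It arose in the study of Landau--Siegel zeros; see \cite[Section 2]{FGL} and \cite{BGST}. Bondarenko and Heap \cite{BH} have recently shown on the Riemann Hypothesis that the lower limit of the gaps is at most $\frac12$, the least value that the Alternative Hypothesis permits.

An \emph{AH sequence} will mean a strictly increasing sequence $\{c_j\}_{j\in\ZZ}$ in $\frac12\ZZ$ which satisfies \eqref{eq:RS} for all $n\ge1$ and $\eta\in\cK_n(2)$. A \emph{pattern} is a finite set $A\subset\ZZ$ with least element $0$. Its \emph{frequency} in the sequence is
$$
\lim_{R\to\infty}\frac1R\,\#\big\{k\in\ZZ:\ R<k\le2R,\ \tfrac12(A+k)\subset\{c_j\}\big\}.
$$

The corresponding random objects are shift-invariant probability measures $\mu$ on $\{0,1\}^\ZZ$, which we call \emph{lattice laws}. We write $\mu(F)$ for the mean of $F$, and put
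$$
\omega_A=\prod_{x\in A}\omega_x,\qquad \rho_\mu(A)=\mu(\omega_A).
$$
If $\omega$ has law $\mu$ and $u$ is independent and uniform in $[0,1)$, then $\{(x-u)/2:\omega_x=1\}$ is a simple translation-invariant point process on $\RR$ with half-integer spacings. Its correlation sums are
\begin{equation}\label{eq:Feta}
C_\mu(\eta)=\mu(F_\eta),\qquad F_\eta(\omega)=\sum_{\substack{x_1,\dots,x_n\in\ZZ\\ \text{distinct}}}\omega_{x_1}\cdots\omega_{x_n}\int_0^1\eta\Big(\frac{x_1-u}2,\dots,\frac{x_n-u}2\Big)du.
\end{equation}
The series converges uniformly, so $F_\eta$ is continuous on $\{0,1\}^\ZZ$.

\subsection{Earlier work}
The discrete sine process is the lattice law $\mu_0$ with
$$
\rho_0(A):=\rho_{\mu_0}(A)=\det_{x,y\in A}\Big[\tfrac12S\big(\tfrac{x-y}2\big)\Big].
$$
The associated process on $\RR$ is the \emph{AH point process} of \cite{LR}.

\begin{thm}[Lagarias--Rodgers]\label{thm:LR}
We have $C_{\mu_0}(\eta)=\int\eta(x)\det[S(x_i-x_j)]\,dx$ for every $\eta\in\cK_n(2)$, and for every Schwartz $\eta$ with $\supp\hat\eta\subset[-1,1]^n$. There is an AH sequence in which each pattern $A$ has frequency $\rho_0(A)$.
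\end{thm}

This is contained in Theorems 3.1 and 4.7 of \cite{LR} and their proofs. Tao \cite{Ta} found the same model independently, starting from a finite ensemble that we also use.

Whether there is any other model is asked in \cite[Section 6]{LR}, following the problem list \cite{AIM}. Lagarias and Rodgers expected that there is, as did Rodgers and Vallabhaneni \cite[Section 4]{RV}. The uniqueness theorem in the companion paper \cite{LR2} needs test functions band-limited to a cube larger than $[-1,1]^n$, so it does not apply here.

Let $g_{L/2}$ denote the proportion of gaps equal to $L/2$. Farmer, Gonek and Lee \cite[Section 2]{FGL} observed that under the Alternative Hypothesis
\begin{equation}\label{eq:FGL}
g_{1/2}=\tfrac12-\tfrac2{\pi^2},\qquad \tfrac4{\pi^2}\le g_1\le\tfrac12 .
\end{equation}
They noted that periodicity does not appear to determine the triple correlation from the hexagon on which it is known, and asked whether the known correlations determine the distribution of gaps. Aryan \cite{Ar} has given further restrictions on the gaps. For the AH point process the proportions, denoted $G_{L/2}$, are computed in \cite[Appendix B]{LR}; for instance $G_1=\frac14+\frac2{\pi^2}$.

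\section{Main Results}

Our main result replaces the single model of Theorem \ref{thm:LR} by families with as many free local parameters as possible.

\begin{thm}\label{thm:main}
Let $\cA$ be a finite set of patterns, each with at least three elements. There is an $\varepsilon>0$ with the following property. For any real numbers $\varrho_A$ with $|\varrho_A-\rho_0(A)|<\varepsilon$, there is an AH sequence in which every $A\in\cA$ has frequency exactly $\varrho_A$.

On the other hand, a pattern $A$ with one or two elements has frequency $\rho_0(A)$ in every AH sequence.
\end{thm}

The average of any function of finitely many sites is a constant plus a linear combination of pattern frequencies. By the theorem, this average is the same for all AH sequences if and only if the combination involves no pattern with three or more elements. For gaps this gives the following.

\begin{cor}\label{cor:gaps}
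For each $L\ge2$, every vector sufficiently close to $(G_1,G_{3/2},\dots,G_{L/2})$ is the vector of gap proportions $(g_1,g_{3/2},\dots,g_{L/2})$ of an AH sequence. Thus $g_{1/2}$ is the only gap proportion determined by \eqref{eq:RS}.
\end{cor}

One may ask how much more bandwidth would remove this freedom. Call a lattice law $\mu$ \emph{$W$-admissible} if $C_\mu(\eta)=C_{\mu_0}(\eta)$ for all $n\ge1$ and all $\eta\in\cK_n(W)$. Put
$$
W_n=\frac4n\Big\lfloor\frac{n^2}4\Big\rfloor=\begin{cases}n&\text{for even }n,\\ n-1/n&\text{for odd }n.\end{cases}
$$

\begin{thm}\label{thm:general}
Let $W>0$.
\begin{enumerate}
\item[(i)] If $A$ is a pattern with $W_{|A|}\le W$, then $\rho_\mu(A)=\rho_0(A)$ for every $W$-admissible $\mu$.
\item[(ii)] Let $\cA$ be a finite set of patterns, each with $W_{|A|}>W$. There is an $\varepsilon>0$ such that, whenever $|\varrho_A-\rho_0(A)|<\varepsilon$ for all $A\in\cA$, some ergodic $W$-admissible law $\mu$ has $\rho_\mu(A)=\varrho_A$ for all $A\in\cA$.
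\end{enumerate}
\end{thm}

The case $W=2$ answers the uniqueness question of \cite{LR}: there is a continuum of ergodic models. The triple correlation first becomes determined at $W=8/3$, and no finite $W$ determines the process. By Theorem \ref{thm:LR}, the laws in (ii) agree with the sine process on all $\eta\in\cK_n(W)$ with $\supp\hat\eta\subset[-1,1]^n$, and here $W$ may be as large as we like.

\section{Point Processes}

\subsection{Outline of approach}
Part (i) of Theorem \ref{thm:general} is a covering argument in Fourier space. The difficulty in part (ii) is that infinitely many linear conditions, of unbounded order, must hold exactly for a measure that is also positive.

We work on a cycle of $M$ sites. There we construct an operator $\cV$ which annihilates every band-limited statistic \emph{at each configuration}, but which does not annihilate a chosen pattern count. The exponential of $\cV$ then carries the reference measure to a signed measure with the same band-limited correlations. Because the annihilation is pointwise, we are free to build into $\cV$ a cutoff that suppresses irregular configurations. With this cutoff the signed measure stays positive for a time independent of $M$, and we can let $M\to\infty$.

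Exponentials of particle--hole operators like ours are familiar from the coupled cluster method of many-body physics \cite{CK}. Our proof of positivity majorizes a logarithm by the solution of a Hamilton--Jacobi equation, an idea used by Brydges and Kennedy \cite{BK} for Mayer series.

\subsection{The statistics that are determined}
For $x\in\ZZ^n$ put $\rho_\mu(x)=\mu(\omega_{x_1}\cdots\omega_{x_n})$ if the $x_i$ are distinct, and $\rho_\mu(x)=0$ otherwise. Let $H_n=\{\theta\in\RR^n:\sum\theta_i=0\}$. Shift invariance and Fourier inversion turn \eqref{eq:Feta} into
\begin{equation}\label{eq:flat}
C_\mu(\eta)=\sum_{x\in\ZZ^n,\ x_1=0}\rho_\mu(x)\eta^\flat(x),
\end{equation}
where
$$
\eta^\flat(x)=\int_\RR\eta\Big(\frac{x_1-u}2,\dots,\frac{x_n-u}2\Big)du=2^n\int_{H_n}\hat\eta(2\theta)e(\theta\cdot x)\,d\theta_2\cdots d\theta_n.
$$

\begin{proof}[Proof of Theorem \ref{thm:general}(i)]
Let $n=|A|$. The case $n=1$ is immediate from \eqref{eq:flat}, so let $n\ge2$ and $h(x)=\rho_\mu(x)-\rho_{\mu_0}(x)$. The distribution $\sum_{x_1=0}h(x)e(\theta\cdot x)$ on $H_n$ is periodic under $H_n\cap\ZZ^n$. By \eqref{eq:flat} it vanishes on the open set $\sum|\theta_i|<W_n/2$.

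In a class modulo $H_n\cap\ZZ^n$, choose $\theta$ with $\sum\theta_i^2$ least. Then $\max\theta_i-\min\theta_i\le1$. Suppose $\theta\neq0$ has $k$ positive coordinates, with sum $\sigma$. Then $\sigma/k+\sigma/(n-k)\le1$, and so
$$
\sum|\theta_i|=2\sigma\le\frac{2k(n-k)}n\le\frac{W_n}2 .
$$
Equality requires the coordinates to take just two values, differing by $1$. Hence the distribution is supported at the points congruent to $(j/n,\dots,j/n)$ modulo $\ZZ^n$, with $0<j<n$. Since $h$ is bounded, no derivatives of point masses occur, and
$$
h(x)=\sum_{0<j<n}h_j\,e\big(j(x_1+\dots+x_n)/n\big)
$$
with constants $h_j$. But $h(x)=0$ whenever $x_1=x_2$. For $n=2$ this gives $h_1=0$. For $n\ge3$ such $x$ realize every value of $x_1+\dots+x_n$. In both cases $h=0$.
\end{proof}

\subsection{The finite model}
From now on $W$ is fixed. Let $M=2N$ with $N$ odd. We represent $\ZZ_M=\ZZ/M\ZZ$ by the integers in $(-N,N]$, and write $|z|$ for the absolute value of this representative. The distance from a real $\theta$ to $\ZZ$ is $\|\theta\|$. Constants $C,c>0$ never depend on $M$.

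Let $\Omega_M$ be the set of $\omega\in\{0,1\}^{\ZZ_M}$ with exactly $N$ occupied sites $x_1<\dots<x_N$. Translations act on functions by $(\tau_kF)(\omega)=F((\omega_{z+k})_z)$. Put
$$
D(\omega)=\prod_{i<j}2\sin\frac{\pi(x_j-x_i)}M>0,\qquad \mu^M(\{\omega\})=M^{-N}D(\omega)^2 .
$$
This is Tao's alternative circular unitary ensemble \cite{Ta}. Let $\cF=\{\alpha_1,\dots,\alpha_N\}=\frac1M\ZZ\cap(-\frac14,\frac14)$. By Vandermonde's formula, $D(\omega)$ is a unimodular constant times $\det[e(\alpha_jx_i)]$. Hence $\mu^M$ is the determinantal probability measure whose kernel is the projection onto the frequencies $\cF$, namely
\begin{equation}\label{eq:kernel}
K_M(x-y)=\frac1M\sum_{\alpha\in\cF}e(\alpha(x-y))=\frac{\sin(\pi(x-y)/2)}{M\sin(\pi(x-y)/M)}.
\end{equation}
In particular $\mu^M(\omega_A)\to\rho_0(A)$ as $M\to\infty$.

Let $\cB$ be the space of functions on $\Omega_M$ of the form $P(x_1,\dots,x_N)$, where $P$ is symmetric and is a linear combination of exponentials $e(d\cdot x)$ with
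\begin{equation}\label{eq:band}
d\in(\tfrac1M\ZZ)^N,\qquad\sum d_j=0,\qquad\sum|d_j|\le W/2 .
\end{equation}
This space contains $1$, is closed under complex conjugation, and consists of translation-invariant functions.

\subsection{Operators that annihilate band-limited statistics}
Fix $n$ with $W_n>W$; thus $n\ge2$. Put
$$
q=\frac{\lfloor n/2\rfloor}n,\qquad\alpha^*=\frac14-\frac q2,\qquad\beta^*=\frac14+\frac q2 .
$$
Since $W_n=4nq(1-q)$, we may fix $\delta\in(0,q/2)$ so small that
\begin{equation}\label{eq:delta}
4n\Big(\frac1{q/2-\delta}+\frac1{(1-q)/2-\delta}\Big)^{-1}>\frac W2 .
\end{equation}
A \emph{probe} of order $n$ is a list of functions $a_1,\dots,a_n,b_1,\dots,b_n:\ZZ\to\CC$, each bounded by $C\exp(-c|x|^{19/20})$, such that
\begin{align*}
\sum_xa_i(x)e(-\theta x)&=0\quad\text{for }\|\theta-\alpha^*\|>\delta,\\
\sum_xb_i(x)e(\theta x)&=0\quad\text{for }\|\theta-\beta^*\|>\delta.
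\end{align*}
On $\ZZ_M$ we use the periodizations $\sum_la_i(x+lM)$ and $\sum_lb_i(x+lM)$, under the same names. They obey the same kind of bound, uniformly in $M$, and the same vanishing conditions for $\theta\in\frac1M\ZZ$.

We work in the exterior algebra of $\CC^{\ZZ_M}$. Let $\psi^*(a)$ be exterior multiplication by $a$, and let $\psi(b)$ be contraction with the linear form $f\mapsto\sum_yb(y)f(y)$. Operators of the same kind anticommute, and
$$
\psi(b)\psi^*(a)+\psi^*(a)\psi(b)=\sum_ya(y)b(y).
$$
We abbreviate $\psi^*_x=\psi^*(\one_x)$ and $\psi_x=\psi(\one_x)$, where $\one_x$ is the indicator of the site $x$. To a function $F$ on $\Omega_M$ we attach the $N$-vector
$$
[F]=\sum_{\omega\in\Omega_M}D(\omega)F(\omega)\,\one_{x_1}\wedge\dots\wedge\one_{x_N}.
$$
Every $N$-vector arises from exactly one $F$. A probe therefore defines an operator $\cD$ on functions by
\begin{equation}\label{eq:D}
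[\cD F]=\psi^*(a_1)\cdots\psi^*(a_n)\,\psi(b_n)\cdots\psi(b_1)\,[F].
\end{equation}

\begin{lem}\label{lem:kill}
We have $\cD F=0$ for every $F\in\cB$.
\end{lem}

\begin{proof}
Write $e_\alpha(x)=e(\alpha x)$. If $F$ is given by the symmetric function $\sum_dP_d\,e(d\cdot x)$, then $[F]$ is a constant multiple of $\sum_dP_d\bigwedge_je_{\alpha_j+d_j}$. Suppose that the operator in \eqref{eq:D} does not annihilate one of these wedge products. Then the $\alpha_j+d_j$ are distinct modulo $1$. The set $J$ which they form has at least $n$ points within $\delta$ of $\beta^*$, and omits at least $n$ points of $\cF$ within $\delta$ of $\alpha^*$. We show that this contradicts \eqref{eq:band}.

Consider the $1$-periodic step function
$$
\Phi(\theta)=\sum_{j=1}^N\sum_{k\in\ZZ}\big(\one[\theta+k>\alpha_j]-\one[\theta+k>\alpha_j+d_j]\big).
$$
Over a period, $\int\Phi=\sum d_j=0$ and $\int|\Phi|\le\sum|d_j|$. So its positive and negative parts have a common integral $I\le W/4$.

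The function $\Phi$ jumps by $+1$ on $\cF\setminus J$, by $-1$ on $J\setminus\cF$, and nowhere else. It is therefore nondecreasing on $(-\frac14,\frac14)$ and nonincreasing on $(\frac14,\frac34)$. It follows that there are numbers $s,s'$ with
\begin{align*}
\Phi&\le s\ \text{ on }(-\tfrac14,\alpha^*-\delta),&\Phi&\ge s+n\ \text{ on }(\alpha^*+\delta,\tfrac14),\\
\Phi&\le s'\ \text{ on }(\beta^*+\delta,\tfrac34),&\Phi&\ge s'+n\ \text{ on }(\tfrac14,\beta^*-\delta).
\end{align*}
The intervals on the left have length $(1-q)/2-\delta$, and those on the right have length $q/2-\delta$. Thus
$$
\frac I{(1-q)/2-\delta}\ge-s-s',\qquad\frac I{q/2-\delta}\ge s+s'+2n.
$$
Adding these and using \eqref{eq:delta} gives $I>W/4$, a contradiction.
\end{proof}

\begin{lem}\label{lem:action}
Let $A\subset\ZZ_M$. If $|A|<n$ then $\cD\omega_A=0$. If $A=\{z_1,\dots,z_n\}$ has $n$ elements, then $\cD\omega_A$ is the constant function $\det[a_i(z_j)]\det[b_i(z_j)]$.
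\end{lem}

\begin{proof}
The vector $[1]$ is a multiple of $\bigwedge_{\alpha\in\cF}e_\alpha$, so $\psi^*(a_i)[1]=\psi(b_i)[1]=0$. For $A=\{z_1,\dots,z_l\}$ we have
$$
[\omega_A]=\psi^*_{z_1}\cdots\psi^*_{z_l}w,\qquad w=\psi_{z_l}\cdots\psi_{z_1}[1],
$$
and each $\psi(b_i)$ annihilates $w$. Anticommuting the $\psi(b_i)$ to the right shows that $\psi(b_n)\cdots\psi(b_1)[\omega_A]$ is $0$ if $l<n$, and is $\det[b_i(z_j)]\,w$ if $l=n$. In the latter case the same computation gives $\psi^*(a_1)\cdots\psi^*(a_n)w=\det[a_i(z_j)]\,[1]$.
\end{proof}

For a pattern $A=\{z_1<\dots<z_n\}$, define the \emph{response} of a probe, taken on $\ZZ$, by
$$
\Lambda(A)=\re\sum_{k\in\ZZ}\det[a_i(z_j+k)]\det[b_i(z_j+k)].
$$

\begin{lem}\label{lem:span}
Let $\cA_n$ be a finite set of patterns with $n$ elements. As the probe varies, the vectors $(\Lambda(A))_{A\in\cA_n}$ span $\RR^{\cA_n}$.
\end{lem}

\begin{proof}
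Given a nonzero real vector $(h_A)$, we must find a probe with $\sum h_A\Lambda(A)\ne0$. Let $z^A$ list the elements of $A$ in order. On the connected torus
$$
\Big\{(\theta,\theta')\in(\RR/\ZZ)^{2n}:\ \sum\theta_i=\sum\theta'_i\Big\}
$$
consider the trigonometric polynomial
$$
\Theta(\theta,\theta')=\sum_Ah_A\det[e(\theta_iz^A_j)]\det[e(-\theta'_iz^A_j)].
$$
Two characters $e(\theta\cdot x-\theta'\cdot y)$ coincide on this torus only if the pairs $(x,y)$ differ by a common translation of all $2n$ coordinates. Patterns have least element $0$, so the coefficient of $e((\theta-\theta')\cdot z^A)$ in $\Theta$ is $h_A$. Thus $\Theta$ is not identically zero, and it vanishes on no open subset of the torus. Since $n(\beta^*-\alpha^*)=nq$ is an integer, the torus contains the point with all $\theta_i=\alpha^*$ and all $\theta_i'=\beta^*$. Choose a point of the torus within $\delta/2$ of this one in each coordinate, at which $\Theta\ne0$.

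Following Ingham \cite{In}, let $u(x)=\prod_{j\ge1}S(x/j^{20/19})$. This real function is band-limited, because $\sum j^{-20/19}<\infty$. The factors with $j\le|x|^{19/20}$ show that $|u(x)|\le\pi^{1-|x|^{19/20}}$. By Poisson summation, for small $\epsilon>0$ the functions
$$
a_i(x)=e(\theta_ix)u(\epsilon x),\qquad b_i(x)=e(-\theta'_ix)u(\epsilon x)
$$
form a probe. For this probe,
$$
\det[a_i(z_j+k)]\det[b_i(z_j+k)]=\det[e(\theta_iz_j)]\det[e(-\theta_i'z_j)]\prod_ju(\epsilon(z_j+k))^2.
$$
Multiply $a_1$ by $\overline{\Theta(\theta,\theta')}$. Then $\epsilon\sum h_A\Lambda(A)\to|\Theta(\theta,\theta')|^2\int u^{2n}>0$ as $\epsilon\to0$.
\end{proof}

\subsection{The cutoff and positivity}
Partition $(-N,N]$ into blocks by intersecting it with
$$
I_j=\big((j-1)^6,j^6\big],\qquad I_{-j}=\big(-j^6,-(j-1)^6\big]\qquad(j\ge1).
$$
We keep the names $I_j$ for the blocks and omit the empty ones. Put
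$$
Y_j(\omega)=\sum_{z\in I_j}(\omega_z-\tfrac12),\qquad\chi(\omega)=\exp\Big(-\frac12\sum_jj^{-4}Y_j(\omega)^2\Big).
$$
Let $\re\cD$ be the operator whose matrix entries are the real parts of those of $\cD$. To the probe we attach the real, translation-invariant operator
$$
\cV=\sum_{k\in\ZZ_M}\tau_k\,\chi\,(\re\cD)\,\tau_k^{-1}.
$$
Here $\chi$ acts by multiplication. Lemma \ref{lem:kill} gives
\begin{equation}\label{eq:VB}
\cV F=0\qquad(F\in\cB).
\end{equation}
For a fixed pattern $A$ and $M\to\infty$, Lemma \ref{lem:action} and dominated convergence give
\begin{equation}\label{eq:response}
\mu^M(\cV\omega_A)=\begin{cases}0&\text{if }|A|<n,\\ \mu^M(\chi)\,(\Lambda(A)+o(1))&\text{if }|A|=n.\end{cases}
\end{equation}

We need a way of measuring $\cV$ that does not grow with $M$. For $f\in\RR^{\ZZ_M}$ define the seminorm
$$
|f|_*=\max_{0\neq d\in\ZZ_M}|d|^{-9/10}\sum_{z}|f(z+d)-f(z)|.
$$
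An interval $I$ has $|\one_I|_*\le2|I|^{1/10}$. We consider functions on all of $\RR^{\ZZ_M}$ which are Fourier transforms of finite complex measures $\nu$, and write
\begin{equation}\label{eq:norm}
\phi(\omega)=\int e^{i\langle f,\omega\rangle}d\nu(f),\qquad\|\phi\|_s=\int e^{s|f|_*}d|\nu|(f).
\end{equation}
We also regard $\|\phi\|_s$ as a formal power series in $s$, and write $\preceq$ for coefficientwise inequality. We have $\sup|\phi|\le\|\phi\|_0$ and $\|\phi\phi'\|_s\preceq\|\phi\|_s\|\phi'\|_s$. The norm is unchanged by $\tau_k$, and by adding a fixed vector to $\omega$.

A \emph{move} is a pair $m=(x,y)$ of tuples in $\ZZ_M$ of equal length. Its translate by $k$ is denoted $m+k$. Put
$$
v_m=\sum_i(\one_{y_i}-\one_{x_i}),\quad\lambda_m=\sum_i|y_i-x_i|^{9/10},\quad\nabla_m\phi(\omega)=\phi(\omega+v_m)-\phi(\omega).
$$
Then $\tau_k\nabla_m=\nabla_{m+k}\tau_k$. Since $\sum_k|e^{i\langle f,v_{m+k}\rangle}-1|\le\lambda_m|f|_*$, we have
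\begin{equation}\label{eq:gradient}
\sum_{k\in\ZZ_M}\|\nabla_{m+k}\phi\|_s\preceq\lambda_m\,\partial_s\|\phi\|_s .
\end{equation}

We say that an operator $\cL$ on functions on $\Omega_M$ has \emph{size at most $K$} if it can be written as a finite sum
\begin{equation}\label{eq:size}
\cL F(\omega)=\sum_{k\in\ZZ_M}\sum_m(\tau_kc_m)(\omega)F(\omega+v_{m+k}),\qquad\sum_m\|c_m\|_1e^{\lambda_m}\le K,
\end{equation}
where $c_m(\omega)=0$ whenever $\omega\in\Omega_M$ and $\omega+v_m\notin\Omega_M$. Size is subadditive and homogeneous. The transpose $\cL^\dagger$ is defined by $\mu^M(G\,\cL F)=\mu^M(F\,\cL^\dagger G)$.

\begin{lem}\label{lem:size}
For each probe, $\cV$ and $\cV^\dagger$ have size bounded independently of $M$. Moreover $\mu^M(\chi)\ge c>0$.
\end{lem}

The proof is in Appendix \ref{sec:A}. The next lemma is the reason for the definition.

\begin{lem}\label{lem:exp}
There is an absolute constant $\kappa>0$ such that the following hold for every $\cL$ of size at most $\kappa$.
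\begin{enumerate}
\item[(a)] If $\cL$ is real, then $e^{\cL}1>0$ everywhere on $\Omega_M$.
\item[(b)] If $\cL1=0$ and $\|\phi\|_1<\infty$, then $e^\cL\phi$ is the restriction to $\Omega_M$ of a function whose norm $\|\cdot\|_{1/2}$ is at most $2\|\phi\|_1$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) By scaling and continuity, it suffices to find an absolute $t_0>0$ such that $e^{t\cL}1$ has no zero when $|t|<t_0$ and $\cL$ has size at most $1$. Define a formal series $\phi=\sum_{j\ge1}t^j\phi_j$ recursively by
\begin{equation}\label{eq:HJ}
\partial_t\phi=\sum_mc_m\exp(\nabla_mH),\qquad H=\sum_{k\in\ZZ_M}\tau_k\phi .
\end{equation}
By induction, each $\phi_j$ has the form \eqref{eq:norm} and all coefficients of $\|\phi_j\|_s$ are finite. Put $\Psi(s,t)=\sum_jt^j\|\phi_j\|_s$. The series $\sum_m\|c_m\|_se^{\lambda_mz}$ in $s$ and $z$ has nonnegative coefficients with sum at most $1$. Hence \eqref{eq:gradient} gives
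$$
\partial_t\Psi\preceq\sum_m\|c_m\|_s\exp(\lambda_m\partial_s\Psi)\preceq\frac1{(1-s)(1-\partial_s\Psi)} .
$$
Induction on the power of $t$ now shows that $\Psi\preceq\Psi^*$, where $\Psi^*$ is the formal solution of
$$
\partial_t\Psi^*=\frac1{(1-s)(1-\partial_s\Psi^*)},\qquad\Psi^*(s,0)=0.
$$
This equation contains no parameters, and by the Cauchy--Kovalevskaya theorem $\Psi^*$ converges near the origin. So $\sum_j|t|^j\sup|\phi_j|\le\Psi^*(0,|t|)<\infty$ for $|t|<t_0$, with $t_0$ absolute.

For these $t$, \eqref{eq:HJ} is an identity between functions. As $H$ is translation invariant, $g=e^H$ satisfies
$$
\partial_tg(\omega)=\sum_{k,m}(\tau_kc_m)(\omega)\,g(\omega+v_{m+k}),\qquad g|_{t=0}=1.
$$
On $\Omega_M$ this is the linear equation $\partial_tg=\cL g$. Therefore $e^{t\cL}1=e^H$ has no zero.

(b) Since $\cL1=0$, on $\Omega_M$ we have
\begin{equation}\label{eq:diffform}
\cL\phi=\sum_{k,m}(\tau_kc_m)\,\nabla_{m+k}\phi .
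\end{equation}
Use the right side to extend $\cL\phi$ to $\RR^{\ZZ_M}$. For $0\le s'<s\le1$, \eqref{eq:gradient} gives $\|\cL\phi\|_{s'}\le\kappa\|\phi\|_s/(e(s-s'))$. Passing from $s=1$ to $s=\frac12$ in $j$ equal steps, we obtain
$$
\|\cL^j\phi\|_{1/2}\le(2\kappa j/e)^j\|\phi\|_1\le(2\kappa)^jj!\,\|\phi\|_1.
$$
Now take $\kappa\le\frac14$ and sum the exponential series.
\end{proof}

\subsection{The deformed processes}\label{sec:family}
We can now prove all of Theorem \ref{thm:general}(ii) except ergodicity.

\begin{prop}\label{prop:family}
Let $\cA$ be as in Theorem \ref{thm:general}(ii). There are $W$-admissible laws $\mu_t$, indexed by $t$ near $0$ in $\RR^\cA$, such that the vectors $(\rho_{\mu_t}(A))_{A\in\cA}$ fill a neighborhood of $(\rho_0(A))_{A\in\cA}$.
\end{prop}

\begin{proof}
\textbf{Step 1: construction.} By Lemma \ref{lem:span} we can assign to each $A\in\cA$ a probe of order $|A|$, with response $\Lambda_A$ and operator $\cV_A$, so that for each $n$ the matrix $(\Lambda_A(A'))_{|A|=|A'|=n}$ is invertible. Put $\cV_t=\sum_At_A\cV_A$. By Lemma \ref{lem:size} there is an open polydisc about $0$ in $\CC^\cA$, independent of $M$, on which $\cV_t$ and $\cV_t^\dagger$ have size at most $\kappa$. For $t$ in this polydisc define
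$$
\mu^M_t(F)=\mu^M\big(e^{\cV_t}F\big)=\mu^M\big(F\,e^{\cV_t^\dagger}1\big).
$$
By \eqref{eq:VB},
\begin{equation}\label{eq:agree}
\mu^M_t(F)=\mu^M(F)\qquad(F\in\cB).
\end{equation}
In particular $\mu_t^M(1)=1$. For real $t$, Lemma \ref{lem:exp}(a) then shows that $\mu^M_t$ is a translation-invariant probability measure.

On $\Omega_M$ we have $\omega_z=\frac12(1-e^{i\pi\omega_z})$. So for each finite $E\subset\ZZ$ the function $\omega_E$ has an extension with $\|\omega_E\|_1\le e^{2\pi|E|}$. By Lemma \ref{lem:exp}(b), the holomorphic functions $t\mapsto\mu^M_t(\omega_E)$ are bounded uniformly in $M$. Montel's theorem and a diagonal argument give a sequence $M\to\infty$ along which they all converge locally uniformly, and along which $\mu^M(\chi)$ tends to a limit $\chi_\infty>0$. For real $t$ the limits define a lattice law $\mu_t$. At $t=0$ it is the discrete sine process.

\textbf{Step 2: admissibility.} Let $n\ge1$ be arbitrary and let $\eta\in\cK_n(W)$. By Poisson summation,
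$$
\eta^\flat_M(x):=\sum_{l\in\ZZ^n,\ l_1=0}\eta^\flat(x+Ml)=\frac{2^n}{M^{n-1}}\sum_{\theta\in H_n\cap(\frac1M\ZZ)^n}\hat\eta(2\theta)e(\theta\cdot x),
$$
and only $\theta$ with $\sum|\theta_i|<W/2$ contribute. The sum of $\eta^\flat_M$ over $n$-tuples of distinct occupied sites therefore belongs to $\cB$. Its mean under $\mu_t^M$, divided by $M$, is
$$
\sum_{x\in\ZZ^n,\ x_1=0}\rho_{\mu^M_t}(x\bmod M)\,\eta^\flat(x).
$$
By \eqref{eq:agree} this does not depend on $t$. By \eqref{eq:flat} and dominated convergence it tends to $C_{\mu_t}(\eta)$. So $\mu_t$ is $W$-admissible.

\textbf{Step 3: the frequencies.} The map $t\mapsto(\rho_{\mu_t}(A'))_{A'\in\cA}$ is real analytic. Its partial derivatives at $0$ are the limits of $\mu^M(\cV_A\omega_{A'})$. By \eqref{eq:response} these are $0$ when $|A'|<|A|$, and $\chi_\infty\Lambda_A(A')$ when $|A'|=|A|$. The Jacobian matrix is thus block triangular with invertible diagonal blocks, and the inverse function theorem completes the proof.
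\end{proof}

\section{Ergodicity and Deterministic Sequences}

\subsection{Ergodicity}
For $R\le M$ write $\mathsf A_R=\frac1R\sum_{k=1}^R\tau_k$. We use the following property of the undeformed measures, which is proved in Appendix \ref{sec:A}.

\begin{lem}\label{lem:mean}
As $R\to\infty$ we have $\Var_{\mu^M}(\mathsf A_R\phi)\to0$, uniformly over $M\ge R$ and over $\phi$ with $\|\phi\|_{1/2}\le1$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:general}(ii)]
It remains to show that the laws $\mu_t$ of Proposition \ref{prop:family} are ergodic. The monomials $\omega_E$ span a dense subspace of $L^2(\mu_t)$. By the mean ergodic theorem it is enough to show, for each finite $E$, that $\Var_{\mu^M_t}(\mathsf A_R\omega_E)\to0$ as $R\to\infty$, uniformly in $M\ge R$.

For $0\le u\le1$ put $\phi_u=e^{u\cV_t}\omega_E$ and $Q_u=\mathsf A_R\phi_u=e^{u\cV_t}Q_0$. By Lemma \ref{lem:exp}(b), $\|\phi_u\|_{1/2}\le C$, where $C$ may depend on $E$. Let $c_m$ be the coefficients of $\cV_t$ in \eqref{eq:size}. By \eqref{eq:diffform},
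$$
\Gamma_u:=\cV_t(Q_u^2)-2Q_u\cV_tQ_u=\sum_{k,m}(\tau_kc_m)\,(\nabla_{m+k}Q_u)^2 .
$$
From \eqref{eq:gradient} we get $\sum_k\sup|\nabla_{m+k}\phi_u|\le C\lambda_m$. Therefore
$$
\sum_k\sup|\nabla_{m+k}Q_u|\le C\lambda_m,\qquad\max_k\sup|\nabla_{m+k}Q_u|\le C\lambda_m/R,
$$
and so $|\Gamma_u|\le CR^{-1}\sum_m\|c_m\|_0\lambda_m^2\le C/R$.

The derivative of $u\mapsto\mu^M_{(1-u)t}(Q_u^2)$ is $-\mu^M_{(1-u)t}(\Gamma_u)$. Also $\mu^M_t(Q_0)=\mu^M(Q_1)$. Hence
$$
\Var_{\mu^M_t}(Q_0)=\Var_{\mu^M}(\mathsf A_R\phi_1)+\int_0^1\mu^M_{(1-u)t}(\Gamma_u)\,du .
$$
The integral is $O(1/R)$, since each $\mu^M_{(1-u)t}$ is a probability measure. The first term on the right tends to zero by Lemma \ref{lem:mean}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
We pass from processes to sequences by the ergodic theorem, as is done in \cite{LR}. Identify a sequence $\{c_j\}$ in $\frac12\ZZ$ with the configuration $\omega$ whose occupied sites are the $2c_j$. By \eqref{eq:Feta}, the average on the left of \eqref{eq:RS} equals
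\begin{equation}\label{eq:birkhoff}
\frac1{2T}\sum_{2T<k\le4T}\tau_kF_\eta(\omega)+O_\eta(1/T).
\end{equation}

Since $W_n>2$ for $n\ge3$, Theorem \ref{thm:general}(ii) provides an ergodic $2$-admissible law $\mu$ with $\rho_\mu(A)=\varrho_A$ for $A\in\cA$. The space of continuous functions on $\{0,1\}^\ZZ$ is separable. So Birkhoff's theorem shows that almost every $\omega$ satisfies
$$
\frac1R\sum_{R<k\le2R}\tau_kF(\omega)\to\mu(F)\qquad\text{for all continuous }F.
$$
Almost every $\omega$ also has infinitely many occupied sites in each direction, as $\mu(\omega_0)=\frac12$. Fix such an $\omega$. Taking $F=F_\eta$ and using \eqref{eq:birkhoff} and Theorem \ref{thm:LR}, we see that it is an AH sequence. Taking $F=\omega_A$ gives the required frequencies.

Conversely, let $\omega$ be any AH sequence. Every weak limit point $\mu$ of the averages above is a lattice law, and it is $2$-admissible by \eqref{eq:birkhoff} and Theorem \ref{thm:LR}. Since $W_1=0$ and $W_2=2$, Theorem \ref{thm:general}(i) gives $\rho_\mu(A)=\rho_0(A)$ for $|A|\le2$. By compactness the frequency of $A$ exists and has this value. \qed

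\section{Concluding Remarks}

Theorem \ref{thm:general} decides, at every bandwidth, which local statistics can vary. It does not say how far they can vary, and we have not estimated $\varepsilon$. The $2$-admissible laws form a compact convex set, so the possible values of $g_1$ form a closed interval. This interval lies within the bounds \eqref{eq:FGL}, and we have shown that $\frac14+\frac2{\pi^2}$ is an interior point of it. We do not know its endpoints.

The known correlations do not even force symmetry under reflection. Apply Theorem \ref{thm:main} to $\{0,1,3\}$, $\{0,2,3\}$ and $\{0,1,2,3\}$, raising only the first frequency. In the resulting AH sequence, a gap $\frac12$ is followed by a gap $1$ more often than it is preceded by one.

Like \cite{LR}, this paper treats only simple configurations. If multiple zeros are allowed, the Riemann Hypothesis and pair correlation confine their mean multiplicity under the Alternative Hypothesis to $[1,\frac32-\frac2{\pi^2}]$; see \cite[Theorem 1]{BGST}. Our method does not decide whether a value above $1$ is compatible with all the higher correlations.

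\appendix

\section{Estimates in the Finite Model}\label{sec:A}

Here we prove Lemmas \ref{lem:size} and \ref{lem:mean}.

\subsection{Linear statistics}
For $f\in\RR^{\ZZ_M}$ and an integer $L\ge1$, put $f_L(z)=\frac1L\sum_{d=0}^{L-1}f(z+d)$. We claim that
\begin{equation}\label{eq:var}
\Var_{\mu^M}\langle f_L,\omega\rangle\le C|f|_*^2L^{-1/5},\qquad\sum_z|f(z)-f_L(z)|\le L|f|_* .
\end{equation}
The second bound follows from the definition of $|f|_*$. For the first, write $\hat f(\theta)=\sum_zf(z)e(-\theta z)$ for $\theta\in\frac1M\ZZ/\ZZ$. Since \eqref{eq:kernel} is a projection kernel,
$$
\Var_{\mu^M}\langle f,\omega\rangle=\frac1{M^2}\sum_{\alpha\in\cF}\sum_{\beta\notin\cF}|\hat f(\beta-\alpha)|^2=\frac1M\sum_\theta\|\theta\|\,|\hat f(\theta)|^2.
$$
For $\theta\ne0$ take $d=\lfloor1/(2\|\theta\|)\rfloor$. Then $|e(d\theta)-1|\ge1$, whence $|\hat f(\theta)|\le|f|_*\|\theta\|^{-9/10}$. Also $|\hat f_L(\theta)|\le|\hat f(\theta)|\min(1,1/(L\|\theta\|))$. The variance in \eqref{eq:var} is therefore at most
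$$
2|f|_*^2\int_0^\infty\theta^{-4/5}\min(1,(L\theta)^{-2})\,d\theta=C|f|_*^2L^{-1/5}.
$$

\subsection{Proof of Lemma \ref{lem:size}}
Each $Y_j$ has mean zero, and $|I_j|\le6|j|^5$. So \eqref{eq:var} with $L=1$ gives $\mu^M(Y_j^2)\le C|j|$. Jensen's inequality then gives $\mu^M(\chi)\ge c$. In the rest of the proof, constants may depend on the probe.

\textbf{Step 1: the coefficients.} For a move $m=(x,y)\in\ZZ_M^n\times\ZZ_M^n$ put
$$
w_m=\re\prod_ia_i(x_i)b_i(y_i),\qquad r=r_m=2+\max_i\max(|x_i|,|y_i|).
$$
Then $|w_m|\le C\exp(-cr^{19/20})$ and $\lambda_m\le Cr^{9/10}$. Expanding \eqref{eq:D} gives
$$
(\re\cD)F(\omega)=\sum_mw_m\,\sigma_m(\omega)\,\frac{D(\omega+v_m)}{D(\omega)}\,F(\omega+v_m),
$$
where $\sigma_m(\omega)\in\{0,\pm1\}$ is a matrix entry of $\psi^*_{x_1}\cdots\psi^*_{x_n}\psi_{y_n}\cdots\psi_{y_1}$.

Only moves in which the $x_i$ are distinct and the $y_i$ are distinct contribute. For these, $\sigma_m(\omega)\ne0$ exactly when every $x_i$ is occupied, and every $y_i$ not among $x_1,\dots,x_n$ is vacant. Each operator $\psi_z$ or $\psi_z^*$ contributes the parity of the number of occupied sites to the left of $z$. So, with $J_i=[\min(x_i,y_i),\max(x_i,y_i))$,
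$$
\sigma_m(\omega)=\pm\prod_ie^{i\pi\langle\one_{J_i},\omega\rangle}\prod_{z\in\{x_i\}}\frac{1-e^{i\pi\omega_z}}2\prod_{z\in\{y_i\}\setminus\{x_i\}}\frac{1+e^{i\pi\omega_z}}2,
$$
where the sign depends only on $m$. This formula extends $\sigma_m$ to $\RR^{\ZZ_M}$, with $\|\sigma_m\|_1\le\exp(Cr^{1/10})$. It also shows that if $\sigma_m(\omega)\ne0$ and one of $\omega$, $\omega+v_m$ lies in $\Omega_M$, then both do.

We shall construct functions $h_m^\pm$ with
\begin{equation}\label{eq:h}
\|h_m^\pm\|_1\le\exp(Cr^{9/10}),\qquad h_m^\pm(\omega)=\chi(\omega)\Big(\frac{D(\omega+v_m)}{D(\omega)}\Big)^{\pm1},
\end{equation}
the equality holding whenever $\omega$ and $\omega+v_m$ lie in $\Omega_M$. Granting this, $\cV$ has the form \eqref{eq:size} with $c_m=w_m\sigma_mh^+_m$. Since $\mu^M$ is proportional to $D^2$, the transpose $\cV^\dagger$ has the same form, the reversed move $(y,x)$ having coefficient $(w_m\sigma_mh_m^-)(\omega-v_m)$. At most $(2r)^{2n}$ moves have $r_m=r$. Both sizes are therefore at most
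$$
C\sum_{r\ge2}(2r)^{2n}\exp\big(Cr^{9/10}-cr^{19/20}\big)<\infty .
$$

\textbf{Step 2: the potential of a move.} Let $U(z)=\log|2\sin(\pi z/M)|$ for $z\ne0$, and put $U(0)=U(1)$. The first and second differences of $U$ at $z$ are $O((1+|z|)^{-1})$ and $O((1+|z|)^{-2})$. On $\Omega_M$ we have $\log D(\omega)=\frac12\langle U*\omega,\omega\rangle-\frac N2U(0)$. The function $V=U*v_m$ has sum zero, so
\begin{equation}\label{eq:ratio}
\log\frac{D(\omega+v_m)}{D(\omega)}=\sum_zV(z)(\omega_z-\tfrac12)+\tfrac12\langle V,v_m\rangle .
\end{equation}
Write $V'(z)=V(z+1)-V(z)$. Since $V(z)=\sum_i(U(z-y_i)-U(z-x_i))$, the bounds on the differences of $U$ give
\begin{gather*}
\max_z|V(z)|\le C\log r,\qquad\sum_{|z|<2r}|V'(z)|\le C\log r,\\
|V(z)|\le\frac{Cr}{|z|}\quad\text{and}\quad|V'(z)|\le\frac{Cr}{|z|^2}\qquad\text{for }|z|\ge2r.
\end{gather*}
In particular the last term of \eqref{eq:ratio} is $O(\log r)$.

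Let $l_j$ be the value of $V$ at some point of $I_j$, and write $V=\sum_jl_j\one_{I_j}+E$. For $z\in I_j$ we have $1+|z|\asymp j^6$, and so $|I_j|\le C(1+|z|)^{5/6}$. Hence
\begin{align}
\sum_z|E(z)|&\le C\sum_z(1+|z|)^{5/6}|V'(z)|\le Cr^{5/6}\log r,\label{eq:E}\\
\sum_jj^4l_j^2&\le C\sum_{|j|\le Cr^{1/6}}j^4\log^2r+C\sum_{|j|\ge cr^{1/6}}\frac{r^2}{j^{8}}\le Cr^{5/6}\log^2r.\label{eq:l}
\end{align}

\textbf{Step 3: use of the cutoff.} Define
$$
h_m^\pm=e^{\pm\langle V,v_m\rangle/2}\cdot\exp\Big(\mp\frac12\sum_zE(z)e^{i\pi\omega_z}\Big)\cdot\chi\exp\Big(\pm\sum_jl_jY_j\Big).
$$
On $\Omega_M$ we have $\omega_z-\frac12=-\frac12e^{i\pi\omega_z}$, so \eqref{eq:ratio} gives the equality in \eqref{eq:h}. The first factor is a constant of size at most $r^C$. The second has norm at most $\exp(C\sum|E(z)|)$. For the third, let $Z_j$ be independent standard normal variables. Completing the square gives
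$$
\chi\exp\Big(\pm\sum_jl_jY_j\Big)=\exp\Big(\frac12\sum_jj^4l_j^2\Big)\ \mathbb E\exp\Big(i\sum_jZ_jj^{-2}(Y_j\mp j^4l_j)\Big).
$$
The expectation has the form \eqref{eq:norm}, with frequencies $f=\sum_jZ_jj^{-2}\one_{I_j}$ and unimodular weights. Here $|f|_*\le C\sum_j|Z_j||j|^{-3/2}$, so its norm is at most $\mathbb E\,e^{|f|_*}\le C$. Now \eqref{eq:E} and \eqref{eq:l} give the bound in \eqref{eq:h}. \qed

\subsection{Proof of Lemma \ref{lem:mean}}
The quantity $\mathcal N_R(\phi)=\Var_{\mu^M}(\mathsf A_R\phi)^{1/2}$ is a seminorm, bounded by the norm of $L^2(\mu^M)$. If $\|\phi\|_{1/2}\le1$, then the measure $\nu$ in \eqref{eq:norm} has total variation at most $1$, and at most $e^{-B/2}$ on the set $|f|_*>B$. It therefore suffices to show, for each fixed $B$, that $\mathcal N_R(e^{i\langle f,\omega\rangle})\to0$ uniformly over $|f|_*\le B$ and $M\ge R$.

By \eqref{eq:var}, the function $e^{i\langle f,\omega\rangle}$ lies within $CBL^{-1/10}$ in $L^2(\mu^M)$ of a unimodular constant times $e^{i\langle f-f_L,\omega\rangle}$. The last exponential is within $(BL)^{d+1}/(d+1)!$ of its Taylor polynomial of degree $d$. On $\Omega_M$ that polynomial is a combination of monomials $\omega_E$ with $|E|\le d$, whose coefficients have total absolute value at most $e^{BL}$.

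We have $|K_M(z)|\le C/(1+|z|)$. Expanding the determinant for $\mu^M(\omega_E\,\omega_{E+k})$ gives
$$
|\operatorname{Cov}(\omega_E,\omega_{E+k})|\le C_d\sum_{x,y\in E}(1+|x-y-k|)^{-2}.
$$
Indeed, this is trivial if $E$ meets $E+k$, and otherwise each permutation which does not preserve $E$ uses at least two entries joining the two sets. Thus $\mathcal N_R(\omega_E)\le C_dR^{-1/2}$, and
$$
\mathcal N_R\big(e^{i\langle f,\omega\rangle}\big)\le CBL^{-1/10}+\frac{(BL)^{d+1}}{(d+1)!}+C_d\,e^{BL}R^{-1/2}.
$$
Choose $L$ large, then $d$, then $R$. \qed

\section{Gap Proportions}

We deduce Corollary \ref{cor:gaps}. An AH sequence occupies half of the sites. A gap of length $l/2$ starting at the origin is detected by $\omega_0\omega_l\prod_{0<x<l}(1-\omega_x)$. So if $\varrho_A$ denotes the frequency of $A$, then
$$
g_{l/2}=2\sum_{\{0,l\}\subset A\subset\{0,\dots,l\}}(-1)^{|A|}\varrho_A .
$$
For $l=1$ this is $2\rho_0(\{0,1\})=\frac12-\frac2{\pi^2}$, in agreement with \eqref{eq:FGL}.

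Now apply Theorem \ref{thm:main} to the set of all patterns in $\{0,\dots,L\}$ with at least three elements. Keep $\varrho_A=\rho_0(A)$, except at the intervals $A_l=\{0,\dots,l\}$ with $2\le l\le L$. Then
$$
g_{l/2}=G_{l/2}+2(-1)^{l+1}\big(\varrho_{A_l}-\rho_0(A_l)\big)\qquad(2\le l\le L).
$$
The differences $\varrho_{A_l}-\rho_0(A_l)$ may be chosen freely in $(-\varepsilon,\varepsilon)$, which proves the corollary. \qed

\end{document}
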